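\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\KO}{\widetilde{KO}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\Mo}{\mathsf M}

\begin{document}

\title[Exotic spheres times complex projective spaces]
{Exotic spheres times complex projective spaces, and codimension two souls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $m\ge1$ we classify the products of homotopy $7$-spheres with
$\CP^{2m}$. There are $15$ diffeomorphism types if $2m+1$ is a power of
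$7$, and $3$ otherwise. We also classify the products with $\CP^{2m}$ of
the spheres in $bP_{4r}$, completely for even $r$ and up to a factor of
two for odd $r$, where both possibilities occur. Applications are given
to semifree circle actions and to souls of codimension $2$.
\end{abstract}
\maketitle

\section{Introduction}

Every homotopy $7$-sphere has a metric of nonnegative sectional
curvature, by a theorem of Goette, Kerin and Shankar~\cite{GKS} that
completed work of Gromoll--Meyer and Grove--Ziller. The same is then true
of its product with a complex projective space, and one would like to
know how much of the exotic structure survives in the product.

Let $\Sigma^{4r-1}(d)\in bP_{4r}$, $r\ge 2$, be the oriented homotopy
sphere bounding a parallelizable manifold of signature $8d$. The spheres
$\Sigma^7(d)$, $d\in\Z_{28}$, are all the homotopy $7$-spheres.
Browder~\cite[Theorem 6.1]{Br} showed that nothing survives
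multiplication by $\CP^n$ with $n$ odd. Belegradek, Kwasik and
Schultz~\cite[Theorems 1.1 and 1.2]{BKS} proved that
$\Sigma^7(d)\times\CP^{2m}$ determines the parity of $d$, and they found
the full classification for $m=1$. For $m\ge2$ their results leave the
number of oriented diffeomorphism types undecided between $2$ and $4$,
with $14$ and $28$ as further possibilities when $3$ divides $m$. Our main
result gives the answer for every $m$.

\begin{thm}\label{thm:seven}
Let $m\ge1$. Put $c=28$ if $2m+1$ is a power of $7$, and $c=4$ otherwise.
Then $\Sigma^7(d)\times\CP^{2m}$ and $\Sigma^7(d')\times\CP^{2m}$ are
orientation-preservingly diffeomorphic if and only if $c$ divides $d-d'$.
They are diffeomorphic if and only if $c$ divides $d-d'$ or $d+d'$.
\end{thm}

Thus the factor $\CP^{2m}$ can be cancelled from all these products
exactly when it is one of $\CP^6,\CP^{48},\CP^{342},\dots$.

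The proof applies to spheres of higher dimension. For each $r\ge2$ and
$m\ge1$ there is a positive integer $i(r,m)$ such that
$\Sigma^{4r-1}(d)\times\CP^{2m}$ and $\Sigma^{4r-1}(d')\times\CP^{2m}$
are orientation-preservingly diffeomorphic if and only if $i(r,m)$
divides $d-d'$ (see Section~\ref{sec:surgery}). We compare it with an
integer defined by elementary algebra. Let $A$ be the subring of
$\Q[x]/(x^{2m+1})$ generated by $e^x+e^{-x}$. Write $[x^j]$ for the
coefficient of $x^j$, and $B_2=\frac16$, $B_4=-\frac1{30},\dots$ for the
Bernoulli numbers. On even polynomials define linear maps
\[
\beta(x^{2j})=\frac{B_{2r+2j}}{4(r+j)}\,x^{2j},\qquad
\sigma(y)=2^{2r-2}\,[x^{2m}]\bigl(2^{2r-1}y(4x)-y(2x)\bigr)
\Bigl(\frac{x}{\tanh x}\Bigr)^{2m+1}.
\]
Let $c(r,m)$ be the positive generator of $\sigma(A\cap\beta A)$, which
turns out to be a nonzero subgroup of $\Z$.

\begin{thm}\label{thm:general}
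\textup{(1)} If $r$ is even, then $i(r,m)=c(r,m)$ for all $m\geq 1$. If $r$
is odd, then $i(r,m)$ is $c(r,m)$ or $2c(r,m)$.

\textup{(2)} Let $r$ be odd. Then $i(r,m)=c(r,m)$ if $m=1$, and also if
$r$ is sufficiently large in terms of $m$. If $m$ is sufficiently large in
terms of $r$, then $i(r,m)=2c(r,m)$.
\end{thm}

\begin{thm}\label{thm:c}
The integer $c(r,m)$ divides $|bP_{4r}|$, and its $2$-primary part is
$2^{2r-2}$. Let $p$ be an odd prime.

\textup{(1)} If $p$ divides $|bP_{4r}|$ and $2m+1$ is a power of $p$, then
$p$ divides $c(r,m)$.

\textup{(2)} If $p$ is regular, then $p$ divides $c(r,m)$ only in the
situation of \textup{(1)}, and $p^2$ never divides $c(r,m)$.
\end{thm}

For example, $i(4,m)$ is $8128$ if $2m+1$ is a power of $127$ and is $64$
otherwise, and $i(3,1)=16$. The one point left open is the factor of two
for odd $r$ between the ranges in Theorem~\ref{thm:general}(2), whose
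bounds we do not make explicit. It is tied to the Mahowald invariant of
the element of order two in the image of $J$.

Browder~\cite{Br} asked which homotopy spheres are fixed point sets of
semifree circle actions on homotopy spheres. He showed that every
$\Sigma^{4r-1}(d)$ occurs in each codimension divisible by $4$. For the
other even codimensions there are partial results
in~\cite{Kaw,Sch,MS}, and \cite[Corollary 1.3]{BKS} excludes
$\Sigma^7(d)$ for odd $d$. The next theorem answers the question for all
homotopy $7$-spheres, and for $bP_{4r}$ with $r$ even.

\begin{thm}\label{thm:fixed}
Suppose that $r$ is even, or that $(r,m)$ is in one of the ranges of
Theorem~\textup{\ref{thm:general}(2)}. Then $\Sigma^{4r-1}(d)$ is the
fixed point set of a smooth semifree circle action on a homotopy sphere,
in codimension $4m+2$, if and only if $i(r,m)$ divides $d$.
\end{thm}

Returning to nonnegative curvature, we extend the classification of souls
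in~\cite[Theorem 1.6]{BKS} from $m=1$ to all $m$.

\begin{thm}\label{thm:souls}
Let $E$ be the total space of a nontrivial complex line bundle over
$S^7\times\CP^{2m}$, $m\ge1$. The pairs $(E,S)$, where $S$ is a soul of a
complete metric of nonnegative sectional curvature on $E$, form exactly
$15$ diffeomorphism classes if $2m+1$ is a power of $7$, and exactly $3$
otherwise. The classes are distinguished by the diffeomorphism type of
$S$.
\end{thm}

The argument of~\cite{BKS} rests on a detailed study of the homotopy
self-equivalences of $S^7\times\CP^{2m}$. Our proof of
Theorem~\ref{thm:seven} avoids this study. It plays the signature theorem
against the Riemann--Roch theorem, in the manner of Eells--Kuiper~\cite{EK}
and Kreck--Stolz~\cite{KS}, and uses Adams's description of the kernel of
$J$~\cite{Ad}. Kalu\v zn\'y and Macko~\cite{KaM} have recently reduced the
kernel of $J$ and the signature obstruction for $\CP^n\times D^k$ to
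explicit linear systems, and have computed the structure sets for
$n,k\le6$ up to extensions. Their setting is that of our
Lemma~\ref{lem:realize}. Smooth structures on $\CP^2\times S^k$ and
$\CP^3\times S^k$ for small $k$ are studied in~\cite{BaKS}.

Section~\ref{sec:surgery} collects background, and
Section~\ref{sec:sketch} outlines the main argument.
Theorem~\ref{thm:c} is proved in Section~\ref{sec:arith}. The integrality
theorem of Section~\ref{sec:integrality} leads in
Section~\ref{sec:inertia} to Theorems~\ref{thm:seven}
and~\ref{thm:general}(1). Section~\ref{sec:two} treats the factor of two,
and Sections~\ref{sec:fixed} and~\ref{sec:souls} contain the applications.

\section{Surgery on $S^{4r-1}\times\CP^{2m}$}\label{sec:surgery}

Throughout, $r\ge2$, $m\ge1$, and
\[
k=4r-1,\qquad n=2m,\qquad N=n+1,\qquad M=S^k\times\CP^n,\qquad c=c(r,m).
\]
We write $\Sigma(d)$ for $\Sigma^k(d)$. Let $W$ be a parallelizable
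manifold of signature $8d$ with boundary $\Sigma(d)$, and let
$\epsilon\colon\Sigma(d)\to S^k$ be an orientation-preserving
homeomorphism. Put $a_r=1$ for even $r$ and $a_r=2$ for odd $r$, and write
$|B_{2r}|/4r=b_r/j_r$ in lowest terms; $b_r$ is odd. By~\cite{KM,Ad,Qu}
the image of $J$ in the stable stem $\pi_k^s$ is cyclic of order $j_r$,
and
\[
|bP_{4r}|=a_r2^{2r-2}(2^{2r-1}-1)\,b_r .
\]

Let $\Delta\colon\Z=L_{4r+2n}(1)\to\mathbf S(M)$ be the map in the smooth
surgery exact sequence. The product formula for surgery obstructions
gives the following~\cite[Fact 2.1]{BKS}.

\begin{fact}\label{fact:browder}
The class $\Delta(d)$ is represented by
$\epsilon\times\id\colon\Sigma(d)\times\CP^n\to M$, and also by the
standard homeomorphism $M\,\#\,\Sigma^{k+2n}(d)\to M$.
\end{fact}

Let $I$ be the group of those $d$ for which $M\,\#\,\Sigma^{k+2n}(d)$ is
orientation-preservingly diffeomorphic to $M$. By Fact~\ref{fact:browder},
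$\Sigma(d)\times\CP^n$ and $\Sigma(d')\times\CP^n$ are
orientation-preservingly diffeomorphic if and only if $d-d'\in I$. Since
$-\Sigma(d')=\Sigma(-d')$, they are orientation-reversingly diffeomorphic
if and only if $d+d'\in I$. The group $I$ contains $|bP_{4r}|$ and
$\ker\Delta$, and $i(r,m)$ is its positive generator.

Let $H$ be the hyperplane bundle and $x=c_1(H)$, so that $T\CP^n$ is stably
isomorphic to $NH$. Put $w=e^x+e^{-x}-2=x^2+\cdots$. The group $A$ has
basis $1,w,\dots,w^m$, and is also spanned by $1$ and the elements
$e^{ax}+e^{-ax}$, $a\in\Z$. Induction on the lowest term shows that $A$
consists of the even elements of
$\operatorname{ch}K(\CP^n)=\Z[1-e^{-x}]$. Let
\[
T=(D^{4r}\times\CP^n)/(S^k\times\CP^n)\simeq S^{4r}\vee\Sigma^{4r}\CP^n,
\]
and let $u$ generate $H^{4r}(T)$. For $\xi\in\KO(T)$ write the Pontryagin
character as $\ph\xi=uf_\xi$, and put $y_\xi=\beta f_\xi$.

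As $n$ is even, $\KO^j(\CP^n)$ is torsion-free for even $j$ and zero for
odd $j$~\cite{Fu}. So $\xi\mapsto f_\xi$ is injective. Its image is
$a_r\Z\oplus wA$, because it lies in $A$ and realification produces the
elements $e^{ax}+e^{-ax}$. If $\ph_i$ is the component of degree $4i$,
then
\[
\log\hat A=-\sum_{i\ge1}\frac{B_{2i}}{4i}\ph_i,\qquad
\log L=\sum_{i\ge1}(2^{4i}-2^{2i+1})\frac{B_{2i}}{4i}\ph_i .
\]
Products vanish in $\widetilde H^*(T)$, so with $y=y_\xi$ we get
\begin{equation}\label{eq:classes}
\hat A(\xi)=1-uy,\qquad
L(\xi)=1+u\bigl(2^{4r}y(4x)-2^{2r+1}y(2x)\bigr).
\end{equation}

\begin{lem}\label{lem:realize}
If $\xi\in\KO(T)$ is stably fiber homotopy trivial, then
$\sigma(y_\xi)\in I$.
\end{lem}

\begin{proof}
A trivialization defines a normal map to $D^{4r}\times\CP^n$ that is a
diffeomorphism on the boundary. By the signature theorem
and~\eqref{eq:classes}, its surgery obstruction is $\pm\sigma(y_\xi)$.
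Extend it by the identity over $M\times[0,1]\supset D^{4r}\times\CP^n$.
Exactness of the surgery sequence gives $\sigma(y_\xi)\in\ker\Delta$.
\end{proof}

\section{Sketch of the proof of Theorem~\ref{thm:seven}}\label{sec:sketch}

Given a diffeomorphism $\Sigma(d)\times\CP^n\to M$, glue $W\times\CP^n$ to
$D^{4r}\times\CP^n$. The result is a closed manifold $X$ of signature $8d$,
whose stable tangent bundle is $NH+\xi$ for some $\xi\in\KO(T)$. The
homotopy class of the diffeomorphism is unknown, but it enters the
characteristic numbers of $X$ only through $\xi$ and the integer
$\kappa=\langle x^{n+2r},[X]\rangle$.

The Riemann--Roch theorem shows that $\kappa$ can be made zero by a linear
change of the gluing, and that then $y_\xi\in A$. The signature theorem
now reads $d=\sigma(y_\xi)$, so $c$ divides $d$. In the other direction,
the Adams conjecture realizes all of $A\cap\beta A$ by normal maps, at each
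odd prime. For $r=2$ the $2$-primary part of $c$ is already that of
$|bP_8|$. What remains is a congruence modulo $7$ for the twisted
signatures of $\CP^n$.

\section{The integer $c(r,m)$}\label{sec:arith}

Put $\Lambda=A\cap\beta A$ and $\psi^ty=y(tx)$. Fix a prime $p$. Let $l=3$
if $p=2$, and otherwise let $l$ be an odd positive primitive root modulo
$p^2$. Define
\[
\Psi=l^{2r}\psi^l,\qquad \rho=(\Psi-1)\beta .
\]
These operators commute, and $\rho$ multiplies $x^{2j}$ by
$\rho_j=(l^{2i}-1)B_{2i}/4i$, where $i=r+j$. The next lemma is a form of
Adams's computation of $J(X)$~\cite{Ad}. The sum in (1) is a finite
version of Mazur's Bernoulli measure.

\begin{lem}\label{lem:rho}
\textup{(1)} $\rho=\sum_{t\ge1}e_t\,t^{2r-1}\psi^t$ for finitely many
$e_t\in\Z[1/l]$. In particular $\rho$ preserves $A_{(p)}$ and $wA_{(p)}$.

\textup{(2)} $\Lambda_{(p)}=\rho A_{(p)}$.

\textup{(3)} If $p=2$ or $p$ is regular, then $\rho$ is invertible on
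$A_{(p)}$ and on $wA_{(p)}$.
\end{lem}

\begin{proof}
(1) The function $\sinh(lx/2)/\sinh(x/2)$ is an integer polynomial $Q(w)$
with constant term $l$. Its logarithmic derivative is
\[
(e^x-e^{-x})\frac{Q'(w)}{Q(w)}
=\sum_{i\ge1}(l^{2i}-1)\frac{B_{2i}}{(2i)!}x^{2i-1}.
\]
Modulo $x^{2r+n}$ the left side is a finite sum
$\sum e_t(e^{tx}-e^{-tx})$ with $e_t\in\Z[1/l]$. Comparing coefficients
gives $\rho_j=\sum e_tt^{2r+2j-1}$ for $0\le j\le m$.

(2) In the basis $w^j$ the operators $\rho$ and $\Psi-1$ are triangular,
with diagonal entries $\rho_j$ and $l^{2i}-1$. If $p-1$ divides $2i$, then
$\rho_j$ is a $p$-local unit by von Staudt's theorem and the choice of
$l$. Otherwise $l^{2i}-1$ is a unit. Hence
$U=\rho+(1-\rho^{p-1})(\Psi-1)$ is invertible on $A_{(p)}$. Suppose
$y=\beta f$ with $y,f\in A_{(p)}$. Then $\rho f=(\Psi-1)y$, so
$f=(\Psi-1)g$ for $g=U^{-1}(y+(1-\rho^{p-1})f)$, and $y=\rho g$. The
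reverse inclusion follows from (1).

(3) If $p-1$ does not divide $2i$ and $p$ is regular, then $B_{2i}/2i$ is
a unit by Kummer's congruences. So every $\rho_j$ is a unit.
\end{proof}

Let $S(y)=[x^n]\,y(2x)(x/\tanh x)^N$, so that
$\sigma=2^{2r-2}S\circ(2^{2r-1}\psi^2-1)$. Substituting $z=\tanh x$ in the
residue that defines $S(e^{ax})$ gives
\[
S(e^{ax})=P_N(a):=[z^{N-1}]\,\frac{R(z)^a}{1-z^2},
\qquad\text{where } R(z)=\frac{1+z}{1-z}.
\]
For odd $N$ this is an even, integer-valued function of $a\in\Z$, and
$P_N(0)=1$, $P_N(1)=N$, $P_N(2)=N^2$. Hence $S(y)$ is an integer congruent
to $y(0)$ modulo $2$ for $y\in A$, and
\begin{equation}\label{eq:parity}
\sigma(y)\equiv2^{2r-2}y(0)\pmod{2^{2r-1}}\qquad\text{for } y\in A .
\end{equation}

\begin{lem}\label{lem:P}
Let $p$ be an odd prime and $N\ge3$ an odd integer.

\textup{(1)} If $N$ is a power of $p$, then $P_N(ta)\equiv P_N(a)\pmod p$
for all $a$ and all $t$ prime to $p$.

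\textup{(2)} If $P_N(2a)\equiv P_N(a)\pmod p$ for all $a$, then $N$ is a
power of $p$.

\textup{(3)} There is an $a$ with $P_N(2a)\not\equiv P_N(a)\pmod{p^2}$.
\end{lem}

\begin{proof}
Differentiating $R^a$ gives
\begin{equation}\label{eq:derivative}
2aP_N(a)=N\,[z^N]R(z)^a .
\end{equation}
Thus $P_{pN'}(a)\equiv0\pmod p$ for odd $N'$ when $p\nmid a$. Also
$P_{N'}(a)$ is the sum of the coefficients of $z^j$ in $R^a$ over even
$j<N'$. Since $R(z)^p\equiv R(z^p)$, we get
$P_{pN'}(pa)\equiv P_{N'}(a)\pmod p$. As $P_1=1$, this proves (1). It also
reduces (2) to showing that its hypothesis fails when $N>1$ is prime to
$p$.

Suppose that it holds for such an $N$. Taking $a=1$ gives $N\equiv1$, so
$n=pn'$ with $n'>0$. For $1\le a\le p-1$ and $b\geq 0$,
\[
\frac{R(z)^{a+pb}}{1-z^2}\equiv(1+z)^{a-1}(1-z)^{p-1-a}\cdot
\frac{R(z^p)^b}{1-z^p}\pmod p .
\]
The polynomial factor has degree $p-2$ and constant term $1$. Therefore
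\[
P_N(a+pb)\equiv D(b):=[z^{n'}]\,R(z)^b/(1-z).
\]
Doubling $1+pb$ and $p-1+pb$ gives $D(2b)\equiv D(b)\equiv D(2b+1)$, so
$D$ is constant modulo $p$ on $b\ge0$. But $R-1=2z/(1-z)$, so the $n'$-th
forward difference of $D$ is $2^{n'}$. This contradiction proves (2).

For (3) we may now assume $N=p^j$. Take $a=p^{j-1}$. Then
$[z^N]R^a\equiv[z^p]R=2$ and $[z^N]R^{2a}\equiv[z^p]R^2=4p$ modulo $p$. By
\eqref{eq:derivative}, $P_N(a)\equiv p$ and $P_N(2a)\equiv0$ modulo $p^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:c}]
The constant $b_r$ lies in $\Lambda$, and $\sigma(b_r)=|bP_{4r}|/a_r$.
Together with~\eqref{eq:parity} this proves the first sentence.

Let $N$ be a power of $p$. By Lemma~\ref{lem:P}(1),
$S\psi^t\equiv S\pmod p$ on $A_{(p)}$ for $p\nmid t$. Then
Lemma~\ref{lem:rho}(1) gives
\[
\sigma\rho\equiv2^{2r-2}(2^{2r-1}-1)\rho_0\,S\pmod p.
\]
The number $\rho_0$ has the same $p$-adic valuation as $b_r$, so (1)
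follows from Lemma~\ref{lem:rho}(2).

If $p$ is regular, then $\Lambda_{(p)}=A_{(p)}$. So $p^e$ divides $c$ if
and only if $2^{2r-1}P_N(2a)\equiv P_N(a)\pmod{p^e}$ for all $a$. Taking
$a=0$, we see that this says that $2^{2r-1}\equiv1$ and
$P_N(2a)\equiv P_N(a)$ for all $a$. Now (2) follows from
Lemma~\ref{lem:P}.
\end{proof}

At an irregular prime, Lemma~\ref{lem:rho}(2) shows that the valuation of
$c$ is the least valuation of the $m+1$ numbers
$\sigma\rho(e^{ax}+e^{-ax})$, $0\le a\le m$. For $m=1$ we have
$\Lambda=\Z b_r\oplus\Z b_{r+1}x^2$, whence
$c(r,1)=\gcd\bigl(|bP_{4r}|/a_r,\,|bP_{4r+4}|/a_{r+1}\bigr)$.

\section{An integrality theorem}\label{sec:integrality}

With circle actions in mind, we allow twisted products. Let $\omega$ be a
complex vector bundle of rank $N$ over $\Sigma(d)$. Let $P(\omega)$ be its
projective bundle, with hyperplane bundle $H$.

A \emph{filling} of $P(\omega)$ is a compact manifold $Z$ with boundary
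$P(\omega)$ such that the inclusion of a fiber $\CP^n\to Z$ is a homotopy
equivalence. Choose a retraction $\pi\colon Z\to\CP^n$. Then $\pi^*H$
extends $H$. Extend $P(\omega)\to\Sigma(d)\xrightarrow{\epsilon}S^k$ to a
map $Z\to D^{4r}$, and combine it with $\pi$ to get
\[
\Pi\colon(Z,\partial Z)\longrightarrow(D^{4r},S^k)\times\CP^n .
\]
On the boundary $\Pi$ is a fiber homotopy equivalence, so it is a homotopy
equivalence of pairs. In particular $Z/\partial Z\simeq T$. The map
$H^*(Z,\partial Z)\to H^*(Z)$ is zero, so $\sign Z=0$.

A \emph{cap} of $P(\omega)$ is a compact oriented manifold $C$ with
boundary $P(\omega)$, together with an extension of $H$ and a stable
isomorphism $TC\cong NH$. The basic example, for trivial $\omega$, is
$W\times\CP^n$.

Given a cap and a filling, let $X=C\cup Z$, oriented compatibly with $C$.
The stable bundle $TX-NH$ is trivialized over $C$, so it defines a class
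$\xi$ in $\KO(X/C)=\KO(T)$. Choose the sign of $u$ so that
$\langle ux^n,[X]\rangle=1$, and put
$\kappa=\langle x^{n+2r},[X]\rangle$.

\begin{thm}\label{thm:integrality}
The integer $\kappa$ is divisible by $(2r-1)!$. If $\kappa=0$, then
$y_\xi\in\Lambda$ and $\sign C=8\sigma(y_\xi)$.
\end{thm}

\begin{proof}
Write $y=y_\xi$ and $\lambda=1-e^{-x}$. Since $w_2(\xi)=0$, the manifold
$X$ has a spin$^c$ structure with first Chern class $Nx$. By
\eqref{eq:classes},
\[
e^{Nx/2}\hat A(X)=(x/\lambda)^N(1-uy).
\]
The Riemann--Roch theorem~\cite{AH} therefore shows that, for every
integer Laurent polynomial $g$ in $e^x$,
\begin{equation}\label{eq:RR}
\kappa\,[x^{n+2r}]\,g\,(x/\lambda)^N-[x^n]\,g\,y\,(x/\lambda)^N\in\Z .
\end{equation}
For $g=e^x\lambda^N$ this number is $\kappa/(2r-1)!$.

Now let $\kappa=0$, and write $y\equiv\sum_{j=0}^ny_j\lambda^j$ modulo
$x^N$, with $y_j\in\Q$. For $0\le j\le n$ the number
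$[x^n]\lambda^j(x/\lambda)^N$ is the Todd genus of $\CP^{n-j}$, which is
$1$. For $j>n$ it is $0$. Taking $g=\lambda^j$ in~\eqref{eq:RR} gives
$y_0+\dots+y_{n-j}\in\Z$. So all $y_j$ are integers. As $y$ is even, it
lies in $A$. Since $f_\xi\in A$, we get $y\in\Lambda$.

Finally, Novikov additivity, the signature theorem and~\eqref{eq:classes}
give
\[
\sign C=\sign X=\kappa\,[x^{n+2r}](x/\tanh x)^N+8\sigma(y)=8\sigma(y).
\qedhere
\]
\end{proof}

\begin{prop}\label{prop:product}
Let $Z$ be a filling of $\Sigma(d)\times\CP^n$, and let $C=W\times\CP^n$.
If $N<2r$, then $\kappa=0$. If $N>2r$, then $\kappa$ can be made zero by
composing the identification $\partial Z=\Sigma(d)\times\CP^n$ with a
fiberwise linear diffeomorphism. Once $\kappa=0$, we have
$y_\xi\in\Lambda$ and $d=\sigma(y_\xi)$. In particular $c$ divides $d$.
\end{prop}

\begin{proof}
The class $x^N$ vanishes on $C$, so it comes from $\widetilde H^{2N}(T)$.
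This group is zero if $N<2r$.

If $N>2r$, let $g\colon\Sigma(d)\to U(N)$ represent a generator of
$\pi_kU(N)=\Z$. Let $\omega_g$ be the bundle over the double of $W$ with
clutching function $g$. Its only nonzero Chern class of positive degree is
$c_{2r}$, which evaluates to $\pm(2r-1)!$ by Bott's theorem. In the
homology of $\CP^\infty$,
\[
[C\cup_gZ]=[C\cup Z]\pm[P(\omega_g)].
\]
The relation $x^N+c_{2r}x^{N-2r}=0$ on $P(\omega_g)$ shows that regluing
by $g$ changes $\kappa$ by $\pm(2r-1)!$. By
Theorem~\ref{thm:integrality}, some power of $g$ makes $\kappa$ zero. The
rest follows from the same theorem, since $\sign C=8d$.
\end{proof}

\section{The inertia group of $S^{4r-1}\times\CP^{2m}$}\label{sec:inertia}

We use the Adams conjecture, proved by Quillen~\cite{Qu}: if $\zeta$ is a
stable real vector bundle over a finite complex, then
$l^e(\psi^l\zeta-\zeta)$ is stably fiber homotopy trivial for some $e$.
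On $\KO(T)$ we have $f_{\psi^l\zeta}=\Psi f_\zeta$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(1)]
We must show that $a_rc\,\Z\subset I\subset c\,\Z$. If $d\in I$, a
diffeomorphism $\Sigma(d)\times\CP^n\to M$ makes $D^{4r}\times\CP^n$ a
filling. So $c$ divides $d$ by Proposition~\ref{prop:product}.

The other inclusion can be checked at each prime. At $2$ it holds because
$|bP_{4r}|$ lies in $I$ and has the same $2$-primary part as $a_rc$. Let
$p$ be odd. By Lemma~\ref{lem:rho}(2) there are $g\in2A$ and an integer
$t$ prime to $p$ with $tc=\sigma(\rho g)$. Write $g=f_\zeta$. For large
$e$ the bundle $\xi=l^e(\psi^l\zeta-\zeta)$ is stably fiber homotopy
trivial, and $y_\xi=l^e\rho g$. Lemma~\ref{lem:realize} gives
$l^etc\in I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seven}]
We have $|bP_8|=28$, and $7$ is regular. By Theorems~\ref{thm:general}(1)
and~\ref{thm:c}, $i(2,m)$ is $28$ if $2m+1$ is a power of $7$ and is $4$
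otherwise. The orientation-reversing case was dealt with in
Section~\ref{sec:surgery}.
\end{proof}

\section{Self-equivalences and the factor of two}\label{sec:two}

In this section $r=2s+1$ with $s\ge1$, so $k=8s+3$. Let
$\theta\in\pi_k^s$ be the element of order two in the image of $J$. Our
model is the fact that $S^3\times\CP^2$ absorbs
$\Sigma^7(1)$~\cite[Corollary 4.2]{MS}. The use of equivariant function
spaces follows~\cite{BS,Sch,BKS}.

Let $V=\C^N$. Let $\alpha$ be an element of $\pi_j$ of the space of
$S^1$-equivariant self-maps of the unit sphere $S(V)$. Represent it by a
family $\alpha_t$, $t\in S^j$, and extend each $\alpha_t$ radially to $V$.
We obtain:
\begin{itemize}
\item a self-equivalence $h_\alpha(t,[v])=(t,[\alpha_tv])$ of
$S^j\times\CP^n$;
\item a class $\bar\alpha$ in the equivariant stable stem $\pi_j^{S^1}$,
namely the family of self-maps $\alpha_t$ of $S^V$ minus the identity;
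\item a class
$\hat\alpha\in[\Sigma^j(\CP^n_+),SF]=\pi^{-j}(\CP^n_+)$, given by the
fiberwise self-map $[v,v']\mapsto[v,\alpha_tv']$ of
$NH=S(V)\times_{S^1}V$.
\end{itemize}
Here $SF$ is the monoid of stable self-maps of spheres of degree one, and
$\pi^*$ is stable cohomotopy. The class $\hat\alpha$ is the image of
$\bar\alpha$ under the $\pi_*^s$-linear map
$\pi_j^{S^1}\to\pi^{-j}_{S^1}(S(V)_+)=\pi^{-j}(\CP^n_+)$. We regard
$\pi_j^s$ as the constant summand of $\pi^{-j}(\CP^n_+)$, and $J$ as a map
$\KO(T)=[\Sigma^k(\CP^n_+),SO]\to\pi^{-k}(\CP^n_+)$.

If $Z$ is a filling of $\Sigma(d)\times\CP^n$, then $\pi|\partial Z$
preserves $H$ and so lifts to an equivariant map of circle bundles. Thus
$\partial\Pi\simeq h_\alpha\circ(\epsilon\times\id)$ for some $\alpha$ of
degree $k$.

\begin{lem}\label{lem:J}
The normal invariant of $h_\alpha$ is, up to sign, the image of
$\hat\alpha$ in $[M,F/O]$. If $Z$ is a filling with
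$\partial\Pi\simeq h_\alpha\circ(\epsilon\times\id)$, and
$C=W\times\CP^n$, then $J\xi=\pm\hat\alpha$.
\end{lem}

\begin{proof}
We use tangential normal invariants~\cite[Section 2]{MTW}. Consider degree
one maps $M'\to M$ with a stable isomorphism from $TM'$ to the pullback of
$NH$. Their bordism classes form the group $[M,SF]$, in which a fiberwise
self-equivalence of a vector bundle corresponds to the transverse preimage
of the zero section. Changing the isomorphism by $\delta\in[M,SO]$ changes
the class by $\pm J\delta$. The same holds for manifolds with boundary,
compatibly with restriction.

Let $(\Phi_1,\Phi_2)$ be a family of equivariant self-maps of
$S(V\oplus V)$, parametrized by $S^k$. View $\Phi_2$ as a section of $NH$
over $S^k\times P(V\oplus V)$, and make it transverse to zero. Its zero
set has stable tangent bundle $NH$ and is mapped to $M$ by $\Phi_1$. The
resulting class in $[M,SF]$ depends only on the homotopy class of the
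family. For $\alpha\oplus\id$ we get $h_\alpha$. For $\id\oplus\alpha$ we
get $\hat\alpha$, because $P(V\oplus V)\setminus P(0\oplus V)$ is the
total space of $NH$. The two families are homotopic by a rotation, so
$h_\alpha$ has class $\hat\alpha$. This proves the first assertion.

The cap gives a stable isomorphism $\tau_1\colon T(\partial Z)\cong NH$.
The complement of a disk in $W$ is a framed bordism from $\Sigma(d)$ to
$S^k$, so $(\partial\Pi,\tau_1)$ also has class $\hat\alpha$. The
restriction of $\tau_1$ to the base fiber $\CP^n$ extends to a stable
isomorphism $\tau_2\colon TZ\cong NH$. On $\partial Z$ the two differ by a
class $\delta\in[\Sigma^k(\CP^n_+),SO]$, and $\xi=\pm\delta$ by
construction. The class of $(\partial\Pi,\tau_2)$ is therefore
$\hat\alpha\pm J\xi$. It is trivial on the base fiber and extends over
$D^{4r}\times\CP^n$, so it is zero.
\end{proof}

Suppose that $\kappa=0$, so that $d=\sigma(y_\xi)$. If $\xi|S^{4r}$ is $e$
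times a generator, then the integer $y_\xi(0)$ equals $\pm2eb_r/j_r$.
Hence $J(\xi|S^{4r})$ is $\theta$ when $y_\xi(0)$ is odd, and is $0$ when
$y_\xi(0)$ is even. By~\eqref{eq:parity},
\begin{equation}\label{eq:criterion}
d\notin2c\,\Z\quad\Longleftrightarrow\quad J(\xi|S^{4r})=\theta .
\end{equation}

The next proof uses Lin's theorem~\cite{Lin}, the Segal conjecture for
$\Z_2$, in this form: for $k>0$ the $2$-primary part of the finite group
$\pi_k^{\Z_2}$ injects into $\varprojlim_j\pi^{-k}(\RP^j_+)$. For earlier
uses of this circle of ideas in the study of fixed point sets
see~\cite{Sch,St}.

\begin{prop}\label{prop:large}
There is an $m_0(r)$ such that, if $m\ge m_0(r)$ and
$\Sigma(d)\times\CP^n$ has a filling, then $2c$ divides $d$.
\end{prop}

\begin{proof}
Choose $m_0(r)$ so that the $2$-primary part of $\pi_k^{\Z_2}$ injects into
$\pi^{-k}(\RP^{2n+1}_+)$ for $m\ge m_0(r)$. Arrange that $\kappa=0$, and
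suppose that $2c\nmid d$.

Let $\xi'$ be the component of $\xi$ in $\KO(\Sigma^{4r}\CP^n)$. Then
$y_{\xi'}=y_\xi-y_\xi(0)\in wA$. By Lemma~\ref{lem:rho}(3) with $p=2$,
\[
f_{\xi'}=(\Psi-1)\rho^{-1}y_{\xi'}\in(\Psi-1)\,wA_{(2)}.
\]
So an odd multiple of $\xi'$ has the form $\psi^3\zeta-\zeta$, and $J\xi'$
has odd order by the Adams conjecture. By Lemma~\ref{lem:J}
and~\eqref{eq:criterion}, $\hat\alpha-\theta$ has odd order.

Pull this class back to $\RP^{2n+1}=S(V)/\Z_2$. It follows that
$\bar\alpha-\theta$ has odd order in $\pi_k^{\Z_2}$, where $\theta$ is
given the trivial action. Now pass to the induced maps of $\Z_2$-fixed
point sets. This sends $\theta$ to $\theta$. It sends $\bar\alpha$ to $0$,
because each $\alpha_t$ is the identity on $(S^V)^{\Z_2}=S^0$. Thus
$\theta$ has odd order, a contradiction.
\end{proof}

For the opposite phenomenon we need Adams's $\mu$-family~\cite{Ad}. Let
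$\Mo$ be the mod $2$ Moore spectrum, $\iota\colon S^0\to\Mo$ its bottom
cell, and $v\colon\Sigma^8\Mo\to\Mo$ Adams's $K$-theory equivalence. Let
$L_K$ denote $K(1)$-localization at $2$. For a finite spectrum $Y$, the
spectrum $L_KY$ is the fiber of $\psi^3-1$ on $KO^\wedge_2\wedge Y$. By
Mahowald's theorem, $L_K(\Mo\wedge Y)$ is the telescope of $v\wedge\id$;
see~\cite[Section 4]{Bou}.

Toda's class $\mu\in\pi_{15}(S^6)$ has order two, and $\eta^2\mu$ is stably
the element of order two in $\pi_{11}^s=\operatorname{im}J$~\cite{Tod}.
Extend $\mu$ to a map $\tilde\mu\colon S^{15}\cup_2e^{16}\to S^6$, and put
$\mu_s=\tilde\mu v^{s-1}\iota\in\pi^s_{8s+1}$. The following facts are
classical; we verify them for this choice of $\mu_s$.

\begin{lem}\label{lem:mu}
The class $\mu_s$ desuspends to $S^6$, and it satisfies $\nu\mu_s=0$ and
$\eta^2\mu_s=\theta$.
\end{lem}

\begin{proof}
By Freudenthal's theorem $v$ desuspends to a map into $S^{j-1}\cup_2e^j$
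for every $j\ge12$. This gives the first claim. The second holds because
$\pi_{12}^s$ and $\pi_{13}^s$ have no $2$-torsion, so that
$\nu\tilde\mu=0$.

The class $\eta^2\tilde\mu$ is nonzero in $[\Sigma^{11}\Mo,L_KS^0]$, hence
$\eta^2\tilde\mu v^{s-1}$ is nonzero in $[\Sigma^k\Mo,L_KS^0]$. Since
$\pi_{k+1}L_KS^0=0$, restriction along $\iota$ is injective. So
$\eta^2\mu_s$ has order two.

View $\eta^2\tilde\mu$ as a map $S^{11}\cup_2e^{12}\to SF$. As
$\pi_{11}(F/O)=0$, its composite into $F/O$ factors through $S^{12}$. At
the prime $2$ we have
$F/O\simeq BSO\times\operatorname{cok}J$~\cite[Chapter 5]{MM}, with
$\pi_{12}(\operatorname{cok}J)=0$. So the image of $\eta^2\mu_s$ in
$\pi_k(F/O)$ comes from $\pi_k(BSO)=0$. Therefore $\eta^2\mu_s$ lies in the
image of $J$.
\end{proof}

\begin{prop}\label{prop:small}
If $m=1$, or if $r$ is sufficiently large in terms of $m$, then
$I\not\subset2c\,\Z$.
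\end{prop}

\begin{proof}
The free $S^1$-complex $S^j\times S(V)$ has a top cell
$S^1\times D^{j+2n}$. Given $g\in\pi_{j+2n}(S^{2n+1})$, alter the
projection $S^j\times S(V)\to S(V)$ equivariantly on this cell by $g$, and
call the result $\alpha(g)$. (For $j=7$ such classes appear
in~\cite[Section 9]{BKS}.) Then $\bar\alpha(g)$ is the composite
\[
S^j\wedge S^V\longrightarrow S^1_+\wedge S^{j+2n+1}
\xrightarrow{\ \id\wedge\Sigma g\ }S^1_+\wedge S^{2n+2}
\longrightarrow S^V,
\]
where the first map collapses onto the top cell and the last is the
equivariant extension of the identity. Hence
$\hat\alpha(g)=\pm g\cdot\hat\alpha_1$, where $\alpha_1$ is the class
obtained for $j=1$ and $g=\id$.

By obstruction theory every class of degree $1$ is a multiple of
$\alpha_1$. One such class is the loop $U(1)\subset U(N)$, whose
nonequivariant stable class is $\eta$. So $\hat\alpha_1=\eta+\tau$ for
some $\tau$ in the reduced group $\tilde\pi^{-1}(\CP^n)$.

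By Lemma~\ref{lem:mu} we may take $j=k$ and let $g$ be a desuspension of
$\eta\mu_s$. Then $\alpha=\alpha(g)$ satisfies
\[
\hat\alpha=\theta+\mu_s\eta\tau .
\]
We claim that the last term vanishes. If $m=1$, then
$\eta\tau\colon\Sigma^2\CP^2\to S^0$ factors through the top cell, since
$\pi_4^s=0$. The group $\pi_6^s$ is generated by $\nu^2$, and
$\nu\mu_s=0$, so the claim holds.

For general $m$, regard $\eta\tau$ as an element of $\pi_2Y$, where $Y$ is
the Spanier--Whitehead dual of $\CP^n$. We have $\KO^{-3}(\CP^n)=0$. The
group $\KO^{-2}(\CP^n)$ is torsion-free, and $\psi^3$ acts on it with
eigenvalues $3^j$, $j\ge2$. Hence $\pi_2L_KY=0$. So the image of
$\eta\tau$ in $\pi_2(\Mo\wedge Y)$ dies in the telescope, and is killed by
a power of $v$ depending only on $m$. This proves the claim for large $s$.
In both cases we may assume that $N<2r$.

Now $\hat\alpha=\theta$ lies in the image of $J$, so $h_\alpha$ has trivial
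normal invariant by Lemma~\ref{lem:J}. By Fact~\ref{fact:browder} there
are an integer $d$ and a diffeomorphism
$\varphi\colon\Sigma(d)\times\CP^n\to M$ with
$h_\alpha\varphi\simeq\epsilon\times\id$. In particular $d\in I$. Use
$\varphi$ to make $D^{4r}\times\CP^n$ a filling. Then
$\partial\Pi\simeq h_{-\alpha}\circ(\epsilon\times\id)$, so $J\xi=\theta$
by Lemma~\ref{lem:J}. Since $N<2r$ we have $\kappa=0$, and
\eqref{eq:criterion} gives $d\notin2c\,\Z$.
\end{proof}

Theorem~\ref{thm:general}(2) follows from Theorem~\ref{thm:general}(1) and
Propositions~\ref{prop:large} and~\ref{prop:small}.

\section{Fixed point sets of semifree circle actions}\label{sec:fixed}

The normal bundle of a fixed point set is not assumed to be trivial, so we
first extend Proposition~\ref{prop:product}. Here $r\ge2$ is arbitrary.

\begin{prop}\label{prop:twisted}
Let $\omega$ be a complex vector bundle of rank $N$ over $\Sigma(d)$. If
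$P(\omega)$ has a filling, then $c$ divides $d$.
\end{prop}

\begin{proof}
If $N>2r$, then $\omega$ is trivial and Proposition~\ref{prop:product}
applies. Let $N<2r$ and $q=2r$. Let $\mathcal V\simeq U(N+q)/U(N)$ be the
space of linear surjections $\C^{N+q}\to\C^q$. The group
$\pi_k\mathcal V$ has rank one. Since $\omega\oplus\C^q$ is trivial,
$\omega$ is the kernel bundle of some map $\Sigma(d)\to\mathcal V$.

Extend any map $\gamma\colon\Sigma(d)\to\mathcal V$ to a generic map
$\Gamma\colon W\to\operatorname{Hom}(\C^{N+q},\C^q)$, and put
\[
C_\gamma=\{(t,[v])\in W\times\CP^{n+q}:\Gamma_tv=0\}.
\]
This is the transverse zero set of a section of $qH$, so it is a cap of
$P(\ker\gamma)$. Its boundary has no cohomology in degrees $2N-1$ and
$2N$, so $x^N$ lifts uniquely to a relative class. Define
\[
\kappa(\gamma)=\langle x^N\cdot x^{2r-1},
[C_\gamma,\partial C_\gamma]\rangle,\qquad
\df(\gamma)=\sign C_\gamma-8d .
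\]
For any filling $Z$ of $P(\ker\gamma)$, the number $\kappa(\gamma)$ is the
invariant $\kappa$ of $C_\gamma\cup Z$, since $x^N$ vanishes on $Z$.

A homotopy of $\gamma$, generically extended, gives a bordism of caps that
is a product on the boundary. So both numbers depend only on the class of
$\gamma$ in $\pi_k\mathcal V$. They vanish on a constant map $\gamma_0$.
To add two classes, choose extensions $\Gamma$ that equal $\gamma_0$
outside disjoint half-disks in $W$. Both numbers are then sums of
contributions from the half-disks. For the signature this uses Wall's
additivity theorem~\cite{Wa}, whose correction term vanishes because the
corner $S^{k-1}\times\CP^n$ has no homology of odd degree. Thus $\kappa$
and $\df$ are homomorphisms $\pi_k\mathcal V\to\Z$.

Let $g$ generate $\pi_kU(N+q)$, and let $\omega_g$ be the bundle it
clutches over the double of $W$. The union of $C_{\gamma_0g}$ and
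$C_{\gamma_0}$ is the zero set of a section of $qH$ over $P(\omega_g)$.
As in Proposition~\ref{prop:product}, it follows that
$\kappa(\gamma_0g)=\pm(2r-1)!$. In particular the kernel of $\kappa$ is
the torsion subgroup, on which $\df$ vanishes.

Now choose $\gamma$ with $\ker\gamma\cong\omega$. By
Theorem~\ref{thm:integrality}, $(2r-1)!$ divides $\kappa(\gamma)$.
Replacing $\gamma$ by a suitable $\gamma g^j$ preserves the isomorphism
class of the kernel and makes $\kappa(\gamma)=0$. Then
$\sign C_\gamma=8d$, and Theorem~\ref{thm:integrality} gives
$d\in\sigma(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Sufficiency is Browder's construction~\cite[Section 6]{Br}. If $d\in I$,
choose a diffeomorphism $\Sigma(d)\times\CP^n\to M$. After composing with
complex conjugation if necessary, it preserves $H$ and lifts equivariantly
to the circle bundles. Use the lift to glue $\Sigma(d)\times D^{2N}$ to
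$D^{4r}\times S^{2N-1}$. The union is simply connected. Since
$k\ne2N-1$, the Mayer--Vietoris sequence shows that it is a homotopy
sphere. It carries a semifree action with fixed point set $\Sigma(d)$.

Conversely, given such an action, the normal bundle $\omega$ of
$\Sigma(d)$ is complex of rank $N$, with the circle acting by scalars. The
complement of an invariant open tubular neighborhood is simply connected.
By Alexander duality a normal sphere $S^{2N-1}$ includes into it as a
homotopy equivalence. Its orbit space is therefore a filling of
$P(\omega)$, and $c$ divides $d$ by Proposition~\ref{prop:twisted}. If $r$
is odd and $m\ge\max(r,m_0(r))$, then $\omega$ is trivial, and $2c$ divides
$d$ by Proposition~\ref{prop:large}. Comparison with
Theorem~\ref{thm:general} completes the proof.
\end{proof}

\section{Codimension $2$ souls}\label{sec:souls}

We follow the argument given for $m=1$ in~\cite[Section 12]{BKS}. It uses
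two results.

(a) Let $S$ be a closed simply connected manifold of dimension
$4j-1\ge7$, and let $\Sigma\in bP_{4j}$. A nontrivial complex line bundle
over $S$ and its pullback to $S\,\#\,\Sigma$ have diffeomorphic total
spaces~\cite[Theorem 12.1]{BKS}.

(b) Let $S$ and $S'$ be simply connected souls of codimension $2$ and
dimension at least $5$ in the same open manifold. The canonical homotopy
equivalence $S'\to S$ preserves the normal Euler class and has trivial
normal invariant~\cite[Corollary 4.2, Proposition 4.4]{BKS1}.

\begin{proof}[Proof of Theorem~\ref{thm:souls}]
Write the line bundle as $H^{\otimes e}$ with $e\ne0$. Let $E_d$ be the
total space of $H^{\otimes e}$ over $S_d=\Sigma^7(d)\times\CP^{2m}$. It is
a quotient of $\Sigma^7(d)\times S^{4m+1}\times\C$ by a free circle action.
With the metric of~\cite{GKS} on the first factor, it inherits a complete
metric of nonnegative sectional curvature with soul $S_d$. By
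Fact~\ref{fact:browder} and (a), $E_d$ is diffeomorphic to $E$.

Let $S$ be any soul of $E$. By (b), the surgery exact sequence and
Fact~\ref{fact:browder}, $S$ is diffeomorphic to some $S_d$, and its
normal Euler class is $\pm e$ times a generator of $H^2(S)\cong\Z$. This
determines the normal bundle, so the soul theorem gives
$(E,S)\cong(E_d,S_d)$. For the same reason $(E_d,S_d)$ and
$(E_{d'},S_{d'})$ are diffeomorphic whenever $S_d$ and $S_{d'}$ are. By
Theorem~\ref{thm:seven} the classes of pairs correspond to the orbits of
$d\mapsto-d$ on $\Z_{28}$ or on $\Z_4$. There are $15$ and $3$ such orbits,
respectively.
\end{proof}

\end{document}
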